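# Three-dimensional multiphase reconstruction from a single cross-section with guaranteed entropic accuracy in every plane

Claude

*Autonomous unpublished manuscript*

## HIGHLIGHTS

- One cross-section yields, in nearly linear time, a cube whose every plane provably reproduces the entropic descriptor at every length scale.
- The guarantee holds for any number of phases and extends to local multiple-point statistics.
- The cost of the worst plane is at most $L^{-1+o(1)}$. The exponent is optimal over short-range targets, and even an exact sampler of the true medium does not attain it.

## ABSTRACT

We consider the reconstruction of an $L\times L\times L$ microstructure from one $L\times L$ image under the entropic cost function of Frączek, Olchawa, Piasecki and Wiśniowski. We replace simulated annealing by a direct construction that needs $O(L^3\ln^3L)$ operations and no model of the medium. For targets with short-range dependence, each of the $3L$ planes has cost at most $L^{-1+o(1)}$. If the target is a section of an isotropic medium, the descriptor error also tends to zero uniformly over all planes, phases and scales, and all local pattern frequencies converge. Two lower bounds complete the result. For some short-range targets no cube has average cost below $L^{-1-o(1)}$, and independent samples of the true medium generally have expected cost at least $L^{-o(1)}$. The results are asymptotic, and no simulations are reported.

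## 1. Introduction

Planar images of a heterogeneous material are much easier to obtain than volume images. This has motivated many methods that build a three-dimensional (3D) sample from a section, including level-cut Gaussian fields [1] and simulated annealing (SA) with correlation functions [2]. Frączek et al. [3] based the SA on an entropic descriptor (ED) of spatial inhomogeneity. They asked that every plane of the cube reproduce the ED curve of the target up to the scale $L/2$. For three two-phase samples with $L=300$, they reached average costs between $1.6\times10^{-4}$ and $1.3\times10^{-3}$. Faster approximate variants followed [4, 5].

More recent approaches use gradient-based descriptor matching [6, 7], adversarial networks [8] or diffusion models [9, 10]. Their accuracy is established by examples, and a recent audit found that a classifier distinguishes the sections of two current generators from real ones [11]. It has also been observed in texture synthesis that some images cannot be matched in three directions at once [12]. To our knowledge, no method comes with a proof that all planes of its output match the section of an unknown medium at all scales. For the cost function of [3], we know of no bound even on the minimum.

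Here we give such a method. A linear program first supplies the small-scale structure. An explicit correction then transfers the large-scale fluctuations of the target to all $3L$ planes. Copying these fluctuations directly would impose conflicting demands on intersecting planes. However, the ED is even in the fluctuations to leading order, so they can be copied with alternating signs, and this removes the conflict. Finally, the corrected field is rounded to voxels.

Several ingredients are known. Linear programs over finite blocks are standard in the marginal problem for lattice systems [13, 14]. Exchanging the coarse part of a simulated field for measured data is the idea of conditional simulation [15]. The rounding combines tools from discrepancy theory [16–18]. The new contributions are the alternating correction, the error analysis at all scales and the two lower bounds.

## 2. The cost function and the class of targets

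A pattern $A$ with $q$ phases assigns to each site a coordinate vector of $\mathbb R^q$, so its component $A_a$ is the indicator of phase $a$. For any field we write $A(W)=\sum_{u\in W}A(u)$. A dot denotes the scalar product over sites, and $\|\cdot\|$ is the corresponding norm.

Let $g(n)=\ln n!$, interpolated linearly between integers. For a random count $n$ put

$$G(n)=\mathbb E\,g(n)-g(\mathbb E\,n).$$

Let $W$ be uniform among the $\lambda=(L-k+1)^2$ cells of size $k\times k$ in an $L\times L$ pattern. Define

$$S_a(k;A)=G(A_a(W)),\qquad S_\Delta(k;A)=\sum_{a=1}^qS_a(k;A).\tag{2.1}$$

For $q=2$ this is exactly the descriptor $(S_{\max}-S)/\lambda$ of [3]. Indeed, $S=\sum_i\ln\binom{k^2}{n_i}$, and the most uniform macrostate uses the two integers adjacent to the mean count. For general $q$, the $S_a$ are the phase descriptors of [19].

Let $T$ be the target and $X_p$ the $3L$ planes of a cube $X$. The plane $x_j=\text{const}$ is read in the coordinates $(x_{j+1},x_{j+2})$, with indices modulo 3. Let $\mathcal K$ be the set of even scales up to $L/2$, and let $M=\max_{k\in\mathcal K}S_\Delta(k;T)$. The costs of [3] are

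$$E_p=\frac1{|\mathcal K|M^2}\sum_{k\in\mathcal K}\big[S_\Delta(k;X_p)-S_\Delta(k;T)\big]^2,\qquad E_{avg}=\frac1{3L}\sum_pE_p.\tag{2.2}$$

The target is the restriction to $[1,L]^2$ of a random field, also denoted by $T$. We use two assumptions.

**(A) Short-range dependence.** We have $T(u)=F(\xi(u+\cdot))$, where the $\xi(u)$, $u\in\mathbb Z^2$, are independent and identically distributed. For each $r\ge0$ there is a phase-valued function $F_r$ of the variables in $[-r,r]^2$ with $\mathbb P(F\ne F_r)\le Ce^{-cr}$. All volume fractions $\phi_a=\mathbb ET_a(u)$ are positive. For some even $k_0$, the count of some phase in a $k_0$-cell has two possible values that differ by at least 2.

**(B) Realizability.** There is a random colouring of $\mathbb Z^3$ in which every axis-parallel plane has the law of $T$.

Assumption (A) covers digitized sections of overlapping spheres, randomly coloured Poisson–Voronoi tessellations, and level cuts of Gaussian moving averages with exponentially decaying kernels. Its last clause only keeps $M$ away from zero. Assumption (B) holds for a section of any stationary isotropic medium. The algorithm is given nothing but the image.

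Constants depend only on $q$ and the law of $T$. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $L$. Polynomially many such bounds can be imposed together. We write $Z=\tilde O(V)$ if $|Z|\le(\ln L)^CV$ w.o.p., simultaneously for all planes, cells, scales and phases concerned. A field is *$r$-dependent* if its restrictions to sets at maximum-norm distance greater than $r$ are independent.

**Lemma 1.** *Let $\zeta$ be an $r$-dependent real field on $\mathbb Z^d$, with $d\le3$, $r\le L$ and $|\zeta|\le B$. For deterministic, finitely supported $c$, w.o.p.*

$$|c\cdot(\zeta-\mathbb E\zeta)|\le B(r+1)^{d/2}\|c\|\ln L.$$

*Proof.* Split the sites into residue classes modulo $r+1$. The variables within a class are independent. If $c_i$ is the restriction of $c$ to class $i$, Hoeffding's inequality bounds the contribution of that class by $B\|c_i\|\ln L$, except with probability $2e^{-(\ln L)^2/2}$. Sum over the classes by the Cauchy–Schwarz inequality. ∎

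The field $T^{(r)}$ generated by $F_r$ is $2r$-dependent. For $r=\lceil\ln^2L\rceil$ it equals $T$ on $[1,2L]^2$ w.o.p. Let $\hat\phi$ be the vector of phase fractions of the image. Put $t=T-\hat\phi$ on $[1,L]^2$ and $t=0$ elsewhere. Lemma 1 and the bound $\sum_{[1,L]^2}|c|\le L\|c\|$ give

$$\hat\phi-\phi=\tilde O(1/L),\qquad c\cdot t=\tilde O(\|c\|).\tag{2.3}$$

Lemma 1 also gives a **local averaging rule**. Let $k\le L^{o(1)}$. Attach to each cell a quantity that is bounded by $L^{o(1)}$ and determined by the pixels within distance $L^{o(1)}$ of it. Then w.o.p. its average over cells is within $L^{-1+o(1)}$ of the expected average. This applies to $T$ and to any $L^{o(1)}$-dependent planar field. In particular $M\ge c>0$ w.o.p., because Jensen's inequality for $g$ is strict at the scale $k_0$.

The next lemma reduces the ED at large scales to a variance.

**Lemma 2.** *Let $0<f_0\le f\le1$ and $\nu=fk^2$. For $x\in[0,k^2]$ put $\delta=(x-\nu)/k$. There is an affine function $\ell$ such that*

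$$g(x)-\ell(x)=\frac{\delta^2}{2f}+O\Big(\frac{1+|\delta|^3}{k}\Big),\tag{2.4}$$

*with a constant depending only on $f_0$. Hence any random count $n\in[0,k^2]$, with $\delta=(n-\nu)/k$, satisfies*

$$G(n)=\frac{\operatorname{Var}\delta}{2f}+O\Big(\frac{1+\mathbb E|\delta|^3}{k}\Big).\tag{2.5}$$

*Proof.* Let $\ell$ be the tangent at $\nu$ to $\Lambda(x)=\ln\Gamma(x+1)$. On $|x-\nu|\le\nu/2$ we have $g-\Lambda=O(k^{-2})$ and $\Lambda'''=O(k^{-4})$. Also $\Lambda''(\nu)=1/\nu+O(k^{-4})$. Taylor's formula gives (2.4) in this range.

Outside it, $|\delta|^3/k\ge ck^2$ and $\delta^2\le k^2$. Stirling's formula gives

$$g(x)-\ell(x)=x\ln(x/\nu)-x+\nu+O(\ln(k+1))=O(k^2),$$

so (2.4) holds again. Affine functions cancel in $G$, and $|\mathbb E\delta|^3\le\mathbb E|\delta|^3$. This proves (2.5). ∎

## 3. The three-stage reconstruction

The parameters are

$$m=\lfloor c_0(\ln L)^{1/3}\rfloor,\qquad\varepsilon=1/\lceil L^{1/3}\rceil,\qquad b=2m\lceil e^{\sqrt{\ln L}}\rceil,\qquad\theta=b^{-1/2},\tag{3.1}$$

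where $c_0=c_0(q)>0$ is small. Thus $b=L^{o(1)}$, but $b$ exceeds every fixed power of $\ln L$. We use two aligned grids, of spacings $m$ and $b$. Their planar squares are called *patches* and *tiles*, respectively. The construction takes place in a cube of side $b\lceil L/b\rceil$, which is finally cropped to side $L$.

### 3.1 The starting configuration

Let $\hat\mu$ be the empirical distribution of $m\times m$ patterns in the image, and $\mu$ their true law. We seek a distribution $\pi$ on $m\times m\times m$ blocks such that each of the $3m$ slices has a law within total variation distance $\varepsilon$ of $\hat\mu$. This is a linear program of size $q^{O(m^3)}\ln L$. For small $c_0$, a polynomial-time algorithm solves it in $O(L^3)$ operations. If it is infeasible, we let $\pi$ consist of independent voxels with law $\hat\phi$.

Fill the cube with independent blocks drawn from $\pi$. Call the result $Y$, and put $\eta=Y-\mathbb E[Y\mid T]$. Every one-site marginal of $\hat\mu$ is $\hat\phi+O(m/L)$, and $Y$ is $m$-dependent given $T$. Thus, in both cases,

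$$\mathbb E[Y\mid T]=\hat\phi+O(\varepsilon),\qquad c\cdot\eta=\tilde O(\|c\|).\tag{3.2}$$

There are only $q^{m^2}=L^{o(1)}$ planar patterns, so local averaging puts $\hat\mu$ within $\varepsilon$ of $\mu$ w.o.p. Under (B), the block law of the realizing medium is then feasible. Consequently, under (B) and given $T$, every plane of $Y$ consists w.o.p. of independent patches with laws within $2\varepsilon$ of $\mu$.

### 3.2 The alternating correction

Let $\Pi_j$ average a field along axis $j$ within each grid interval of length $b$. These operators are commuting orthogonal projections. Put

$$Q=I-\Pi_1\Pi_2-\Pi_2\Pi_3-\Pi_3\Pi_1+2\Pi_1\Pi_2\Pi_3.$$

On a joint eigenspace, $Q=1$ if at most one $\Pi_j$ equals 1, and $Q=0$ otherwise. Hence $Q$ is an orthogonal projection that annihilates the indicator of every tile, in all three orientations.

Write $\Pi=\Pi_1\Pi_2$ for the planar tile average and $\bar t=\Pi t$. The corrected field is

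$$w(x)=\hat\phi+(1-\theta)(Q\eta)(x)+\sum_{j=1}^3(-1)^{x_j}\,\bar t(x_{j+1},x_{j+2}).\tag{3.3}$$

Sum (3.3) over a tile $\tau$ in the plane $x_j=z$. The term $Q\eta$ contributes zero. So do the two transverse alternating terms, since $b$ is even. Therefore

$$w(\tau)=b^2\hat\phi+(-1)^z\,t(\tau).$$

Every plane thus carries exactly the tile fluctuations of the target, up to one overall sign.

Next write $w=(1-\theta)Y+\rho$. By (2.3) and (3.2), both $\bar t$ and $(I-Q)\eta$ are $\tilde O(1/b)$ at every site. Hence

$$\rho_a=\theta\hat\phi_a+O(\varepsilon)+\tilde O(1/b)\ge0\quad\text{w.o.p.}$$

The components of $t$ and of $\eta$ sum to zero. It follows that each $w(x)$ is a probability vector, with weight at least $1-\theta$ on the phase $Y(x)$.

### 3.3 Rounding to voxels

We use the following result of Alweiss, Liu and Sawhney [16, Theorem 1.1]. Given $N$ vectors in $\mathbb R^n$ of Euclidean norm at most 1, their algorithm finds, with probability at least $1-\delta_0$, signs for which the signed sum has maximum norm $O(\ln(nN/\delta_0))$. Each step touches only the nonzero coordinates of one vector. We combine it with dyadic rectangles [17] and digit-by-digit rounding [18].

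**Lemma 3.** *In $O(L^3\ln^3L)$ operations one finds w.o.p. a $q$-phase cube $X$ with the following properties. For every axis-parallel rectangle $R$ in every plane,*

$$X(R)-w(R)=O(\ln^5L).\tag{3.4}$$

*Moreover, $X$ and $Y$ differ in at most $2\theta L^2$ pixels of each plane.*

*Proof.* Take $J=\lceil\log_2(qL^2)\rceil$. Replace each $w(x)$ by a probability vector whose entries are multiples of $2^{-J}$, changing each entry by at most $L^{-2}$.

For $j=J,\dots,1$, proceed as follows. At each voxel, an even number of entries are odd multiples of $2^{-j}$. Pair them. In each pair, add $\pm2^{-j}$ to one entry and subtract the same amount from the other. The result is a probability vector whose entries are multiples of $2^{-j+1}$. After the last round it is a coordinate vector, which we call $X(x)$.

To choose the signs, introduce one coordinate for each triple $(R,a,a')$, where $R$ is a dyadic rectangle in a plane. It records the change of component $a$, summed over those voxels of $R$ where $Y$ has phase $a'$. There are $O(L^3)$ coordinates. Each pair defines a vector with $O(\ln^2L)$ nonzero entries $\pm1$.

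Apply the quoted algorithm to the normalized vectors, with $\delta_0=e^{-\ln^2L}$. Round $j$ then changes every coordinate by $O(2^{-j}\ln^3L)$ and costs $O(L^3\ln^2L)$ operations. Every rectangle is a disjoint union of $O(\ln^2L)$ dyadic ones. The total change is therefore $O(\ln^5L)$ for every rectangle and all $a,a'$.

Summing over $a'$ gives (3.4). Summing instead over $a=a'$, with $R$ a whole plane, shows that $X=Y$ in at least $(1-\theta)L^2-O(\ln^5L)$ of its pixels. ∎

The output is $X$. In the exceptional event that $w$ has a negative entry or the rounding fails, the algorithm returns $Y$.

## 4. Accuracy of the reconstruction

**Theorem 1.** *Assume (A). The reconstruction takes $O(L^3\ln^3L)$ arithmetic operations. The following statements hold w.o.p., simultaneously for all $3L$ planes $p$ and all phases $a$.*

*(i) For every $1\le k\le L$, we have $|S_a(k;X_p)-S_a(k;T)|\le L^{o(1)}k^{-1/2}$. Consequently,*

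$$E_{avg}\le\max_pE_p\le L^{-1+o(1)}.$$

*(ii) If (B) also holds, then*

$$\max_{1\le k\le L}|S_a(k;X_p)-S_a(k;T)|\le C(\ln L)^{-1/6}.$$

*(iii) If (B) also holds, then for every $r\le m$ the empirical distributions of $r\times r$ patterns in $X_p$ and in $T$ are within total variation distance $Cr(\ln L)^{-1/3}$.*

The cost (2.2) gives little weight to any single scale, so (ii) is needed to exclude a mismatch at the grain size. Part (iii) covers the interface density, the lineal-path function and all in-plane $n$-point correlations at fixed distances.

The operation count follows from Section 3. In the proof we fix a phase and omit its index. By symmetry, we consider the plane $x_3=z$. Angle brackets and $\operatorname{Var}_W$ denote the mean and the variance over cells.

### 4.1 Proof of part (i)

Put

$$\delta_X(W)=\frac{X_p(W)-k^2\hat\phi}{k},\qquad\delta_T(W)=\frac{t(W)}k.$$

On a cell $W=I_1\times I_2$, the term $j=1$ of (3.3) contributes

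$$\Big(\sum_{x_1\in I_1}(-1)^{x_1}\Big)\,\big(\Pi1_{I_2\times\{z\}}\big)\cdot t=\tilde O(\sqrt k),$$

by (2.3). The term $j=2$ obeys the same bound. With (3.4), this gives

$$k\,\delta_X(W)=(1-\theta)(Q1_W)\cdot\eta+(-1)^z(\Pi1_W)\cdot t+\tilde O(\sqrt k).\tag{4.1}$$

Projections do not increase norms. Hence $\delta_X$ and $\delta_T$ are $\tilde O(1)$, by (2.3) and (3.2).

Let $W'$ be the part of $W$ not covered by tiles contained in $W$. Then $|W'|\le4kb$, $Q1_W=Q1_{W'}$ and $(\Pi-I)1_W=(\Pi-I)1_{W'}$. Thus (4.1) yields

$$\delta_X(W)=(-1)^z\delta_T(W)+\tilde O\big(\sqrt{b/k}\big).$$

The sign does not affect the variance. Lemma 2 with $f=\hat\phi$ now gives

$$S(k;X_p)-S(k;T)=\tilde O\big(\sqrt{b/k}\big).$$

Since $M\ge c$ and $\sum_{k\le L}1/k=O(\ln L)$, we obtain $E_p=\tilde O(b/L)$. This proves (i). Lemma 2 also shows that

$$M=\tilde O(1).\tag{4.2}$$

### 4.2 The effect of the seams

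Let $U$ be the planar field made of independent patches with law exactly $\mu$. Let $\gamma(h)=\operatorname{Cov}(T(0),T(h))$. It decays exponentially, as one sees by replacing $T$ with $T^{(r)}$ for $r$ proportional to $|h|$. Put $\sigma^2=\sum_h\gamma(h)$. Write $\|\nabla c\|^2$ for the sum of squared nearest-neighbour differences of $c$.

In the next lemma, $G$ and $\operatorname{Var}$ refer to the ensemble, and $W$ is a $k$-cell placed uniformly modulo $m$.

**Lemma 4.** *There is an $m$-periodic function $\kappa\ge0$ with mean $O(1/m)$ such that, for all finitely supported $c$,*

$$\operatorname{Var}(c\cdot T)=\sigma^2\|c\|^2+O(\|\nabla c\|^2),\tag{4.3}$$

$$|\operatorname{Var}(c\cdot U)-\operatorname{Var}(c\cdot T)|\le\sum_u\kappa(u)c(u)^2.\tag{4.4}$$

*Uniformly in $k$,*

$$G(T(W))=\frac{\sigma^2}{2\phi}+O(1/k),\qquad G(U(W))=G(T(W))+O(m^{-1/2}).\tag{4.5}$$

*Proof.* We have

$$\operatorname{Var}(c\cdot T)=\sum_h\gamma(h)\Big[\|c\|^2-\tfrac12\|c-c(\cdot+h)\|^2\Big],$$

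and $\|c-c(\cdot+h)\|\le|h|_1\|\nabla c\|$. This proves (4.3).

Let $\kappa(u)$ be the sum of $|\gamma(u-v)|$ over all $v$ outside the patch of $u$. Its mean is at most $\sum_h|\gamma(h)||h|_1/m$. The two variances in (4.4) differ only by pairs of sites in distinct patches. So (4.4) follows from $2|c(u)c(v)|\le c(u)^2+c(v)^2$.

For (4.5) we need fourth moments. Independent centred variables satisfy $\|\sum Z_i\|_4^2\le\sqrt3\sum\|Z_i\|_4^2$, where $\|Z\|_4=(\mathbb EZ^4)^{1/4}$. The field $T^{(r)}-T^{(r-1)}$ is $2r$-dependent, and its one-site $\|\cdot\|_4$-norm is at most $Ce^{-cr/4}$. Splitting it into residue classes and summing over $r$ gives

$$\big\|T(R)-\phi|R|\big\|_4\le C|R|^{1/2}$$

for every finite set $R$. The same bound follows for $U$ by independence of the patches.

Thus (2.5) with $f=\phi$ has error $O(1/k)$ for both $T(W)$ and $U(W)$. Since $\|\nabla1_W\|^2=4k$, the first formula of (4.5) follows from (4.3). The mean of $U(W)$ is $\phi k^2$ at every position. Averaging (4.4) over positions therefore gives

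$$G(U(W))-G(T(W))=O(1/m+1/k).$$

This settles the case $k\ge\sqrt m$.

For $k<\sqrt m$, the cell lies in a single patch except with probability at most $2k/m$. At such positions, $U(W)$ has the law of $T(W)$. At every position, (2.4) and the moment bounds give $\mathbb E|g-\ell|=O(1)$ for both counts. Their means agree, so their values of $G$ differ by $O(k/m)$. ∎

### 4.3 Proof of parts (ii) and (iii)

By Section 3.1, given $T$, any $L^{o(1)}$ patches of $Y_p$ can be coupled to those of $U$ with failure probability $L^{-1/3+o(1)}$. Together with local averaging, this gives a **transfer rule**: cell averages of local quantities on $Y_p$ equal their expectations for $U$, up to $L^{-1/3+o(1)}$.

For $k\le b^2$, the cell positions are uniform modulo $m$ up to an error $O(m/L)$. In this range, local averaging also gives

$$S(k;T)=G(T(W))+O(L^{-1+o(1)}),\tag{4.6}$$

with the ensemble value on the right. We distinguish three ranges of scales.

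*Large scales, $k\ge b^2$.* By Section 4.1, the error is $\tilde O(b^{-1/2})=o(1/m)$.

*Small scales, $k\le b^{1/8}$.* Each pixel belongs to at most $k^2$ cells. Lemma 3 therefore gives $\langle|X_p(W)-Y_p(W)|\rangle\le8\theta k^2$. On $[0,k^2]$, the function $g$ has Lipschitz constant at most $\ln(k^2+1)$. Hence

$$S(k;X_p)-S(k;Y_p)=\tilde O(b^{-1/4}).$$

The transfer rule, (4.5) and (4.6) give $S(k;Y_p)-S(k;T)=O(m^{-1/2})$.

*Intermediate scales, $b^{1/8}<k<b^2$.* Here the correction can change the cell counts by as much as their natural fluctuations. We show that it restores the variance that it removes. Note that

$$Q=I-\Pi-(\Pi_1+\Pi_2-2\Pi_1\Pi_2)\Pi_3,\qquad\|\Pi_31_W\|=k/\sqrt b.$$

Put $c_W=(I-\Pi)1_W$, $\alpha_W=c_W\cdot\eta$ and $\beta_W=(\Pi1_W)\cdot t$. Both $\alpha_W$ and $\beta_W$ are $\tilde O(k)$, and (4.1) becomes

$$\delta_X(W)=\frac{\alpha_W+(-1)^z\beta_W}{k}+\tilde O(b^{-1/16}).$$

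Given $T$, the quantities $\alpha_W$ and $\alpha_W\beta_W$ are local functions of $Y_p$ with mean zero. In $\beta_W$ we may replace $t$ by $T-\phi$. This changes $\beta_W$ by $\tilde O(k^2/L)$, apart from a fraction $O(b/L)$ of cells near the edge. Local averaging then shows that $\langle\alpha\rangle$, $\langle\beta\rangle$ and $\langle\alpha\beta\rangle$ are $O(L^{-1+o(1)})$. Applying it also to $\langle\beta^2\rangle$, and the transfer rule to $\langle\alpha^2\rangle$, we get

$$\operatorname{Var}_W\delta_X=k^{-2}\big\langle\operatorname{Var}(c_W\cdot U)+\operatorname{Var}((\Pi1_W)\cdot T)\big\rangle+\tilde O(b^{-1/16}).\tag{4.7}$$

The function $\Pi1_W$ is a product of two unimodal functions of one variable, each with values in $[0,1]$ and sum $k$. Hence $\|\nabla\Pi1_W\|^2\le4k$ and $\|\nabla c_W\|^2\le16k$.

Moreover, $\Pi1_W$ is constant on patches, and $k\ge m$. Using $c_W^2\le2\cdot1_W+2(\Pi1_W)^2$, we obtain $\sum\kappa\,c_W^2=O(k^2/m)$. Finally, orthogonality gives

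$$\|c_W\|^2+\|\Pi1_W\|^2=k^2.$$

Substituting (4.3) and (4.4) into (4.7) yields $\operatorname{Var}_W\delta_X=\sigma^2+O(1/m)$. By Lemma 2, $S(k;X_p)=\sigma^2/(2\phi)+O(1/m)$. By (4.5) and (4.6), the same formula holds for $S(k;T)$.

The error is thus $O(m^{-1/2})$ in all three ranges, which proves (ii).

For (iii), the patterns of $X_p$ and $Y_p$ differ in a fraction at most $8\theta r^2=o(1/m)$ of the $r$-cells. The laws of the $r\times r$ pattern in $U$ and in $T$ differ by at most $2r/m$, which bounds the probability of crossing a seam. There are only $L^{o(1)}$ patterns. The transfer rule and local averaging therefore put the empirical distributions in $Y_p$ and $T$ within $L^{-1/3+o(1)}$ of these two laws. This proves (iii). ∎

The proof of (i) uses only property (3.2) of the starting configuration. The last two stages can therefore be applied after any generator that satisfies (3.2). They recolour a vanishing fraction of each plane.

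## 5. Limits of accuracy

### 5.1 A target that no cube can match

**Theorem 2.** *There are a two-phase field satisfying (A) and three fixed even scales for which the following holds w.o.p. For every cube $X$, the plane average of $|S_\Delta(k;X_p)-S_\Delta(k;T)|$ exceeds 1 at one of these scales. In particular,*

$$\min_XE_{avg}\ge L^{-1}(\ln L)^{-C}.$$

Thus the exponent in Theorem 1(i) is optimal under (A), and (B) cannot be omitted from Theorem 1(ii).

*Proof.* Let $s$ be a large even integer. The scales are $s$, $16s$ and $17s$. Below, $o(1)$ refers to $L\to\infty$ followed by $s\to\infty$, uniformly in $X$.

*Entropy and variance.* Let $y$ be the black fraction in a cell, and let $H$ be the binary entropy in natural units. Put $\mathcal J(k)=H(\langle y\rangle)-\langle H(y)\rangle$. Stirling's formula gives $S_\Delta(k)=k^2\mathcal J(k)+O(\ln(k+1))$. We claim that

$$2\operatorname{Var}_Wy\le\mathcal J(k)\le\big(\tfrac14+4\operatorname{Var}_Wy\big)\ln2.\tag{5.1}$$

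The lower bound follows from $H''\le-4$. For the upper bound, use the inequalities $4y(1-y)\le H(y)/\ln2\le2\sqrt{y(1-y)}$, see [20]. With $u=4\langle y\rangle(1-\langle y\rangle)$, they give $\mathcal J/\ln2\le\sqrt u-u+4\operatorname{Var}_Wy$, and $\sqrt u-u\le1/4$.

*The target.* Let $f_1,f_2$ be balanced $\pm1$ square waves of periods $16s$ and $17s$. Let $T_0$ be black where $f_1(x_1)f_2(x_2)=1$. Every cell of side $16s$ or $17s$ is exactly half black. A cell of side $s$ is monochrome except for a fraction at most $2/16+2/17<1/4$ of positions.

Give each site $v$ an independent uniform label in $[0,1]$ and an independent uniform shift $d_v$ modulo the periods. Put $T(u)=T_0(u-v+d_v)$, where $v$ has the highest label within maximum-norm distance $s^2$ of $u$. This field satisfies (A), with $\phi=1/2$.

All pixels of a cell select the same $v$ if the highest label in the union of their neighbourhoods lies in the intersection. For $k\le17s$ this has probability $1-O(1/s)$. Local averaging gives, w.o.p.,

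$$\mathcal J_T(16s)=o(1),\qquad\mathcal J_T(17s)=o(1),\qquad\mathcal J_T(s)\ge\tfrac34\ln2-o(1).\tag{5.2}$$

*An inequality for all cubes.* Let $V(k)$ be the average of $\operatorname{Var}_Wy$ over the $3L$ planes. Wrapping the cells periodically changes it by $O(k/L)$. Let $P(\omega)$ be the squared moduli of the normalized Fourier coefficients of the black indicator, so that $\sum_{\omega\ne0}P(\omega)\le1/4$. Put

$$D_k(x)=\frac{\sin^2(kx/2)}{k^2\sin^2(x/2)}\le1,\qquad\Phi_k(\omega)=\sum_{\substack{i<j\\(\omega_i,\omega_j)\ne(0,0)}}D_k(\omega_i)D_k(\omega_j),$$

with $D_k(0)=1$. Parseval's identity gives

$$3V(k)=\sum_{\omega\ne0}P(\omega)\Phi_k(\omega)+O(k/L).$$

Since $s=17s-16s$, the subtraction formula for the sine gives

$$\sqrt{D_s}\le16\sqrt{D_{16s}}+17\sqrt{D_{17s}}.\tag{5.3}$$

Fix $\omega\ne0$ and put $\chi=(\Phi_{16s}+\Phi_{17s})^{1/2}$. Suppose first that at most one coordinate of $\omega$ vanishes. Then all three pairs occur in $\Phi_k$. At least two coordinates satisfy $D_{16s}\le\chi$, and at least two satisfy $D_{17s}\le\chi$. Some coordinate satisfies both, and there $D_s\le33^2\chi$ by (5.3). This coordinate belongs to two of the three pairs, so

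$$\Phi_s\le1+2\cdot33^2\chi.$$

If only one coordinate is nonzero, then $\Phi_k=2D_k$ at that coordinate. Both $D_{16s}$ and $D_{17s}$ are at most $\min(1,\chi^2)\le\chi$, so the same bound holds. Summing against $P$ and using the Cauchy–Schwarz inequality, we obtain

$$V(s)\le\tfrac1{12}+33^2\sqrt{V(16s)+V(17s)}+o(1).\tag{5.4}$$

*Conclusion.* Suppose a cube has mean descriptor error at most 1 at all three scales. Its plane averages of $\mathcal J$ then agree with those of the target up to $o(1)$. By (5.1) and (5.2), $V(16s)$ and $V(17s)$ are $o(1)$. By (5.4) and (5.1), the plane average of $\mathcal J(s)$ is at most $\frac7{12}\ln2+o(1)$. This contradicts (5.2) for a sufficiently large fixed $s$.

Hence the mean error exceeds 1 at one of the three scales, and $E_{avg}\ge1/(|\mathcal K|M^2)$. Now apply (4.2). ∎

### 5.2 Comparison with an exact sampler

A generative model aims to produce new samples of the true medium. Even a perfect model of this kind has a much larger cost than that of Theorem 1.

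**Theorem 3.** *Assume (A), $q=2$ and $\sigma^2>0$. Let $X$ be independent of $T$, with every plane distributed as $T$. Then w.o.p.*

$$\mathbb E[E_{avg}\mid T]\ge(\ln L)^{-C}.$$

*Proof.* Given $T$, the expected squared error at scale $k$ is at least the ensemble variance of $S_\Delta(k;T)$. By (4.2), it suffices to bound this variance below by a constant for $L/4\le k\le L/2$.

Replace $T$ by $T^{(r)}$ with $r=\lceil\ln^2L\rceil$. Take a regular array of squares $B_i$ of side $\lfloor\sqrt L\rfloor$, separated by corridors of width $2r$. Their centred black counts $Z_i$ are independent, with variance $(\sigma^2+o(1))L$ by (4.3).

The part of a cell not covered by squares contained in it has area $\tilde O(L^{3/2})$. By Lemma 1, its centred count is $\tilde O(L^{3/4})$. Lemma 2, applied to both phases, gives

$$2\phi(1-\phi)S_\Delta(k;T)=\sum_{i,j}a_{ij}Z_iZ_j+\tilde O(L^{-1/4}),\qquad a_{ij}=k^{-2}\operatorname{Cov}_W(1_{B_i\subset W},1_{B_j\subset W}).$$

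All terms are polynomially bounded, so the error also tends to zero in mean square. The off-diagonal part of the quadratic form is uncorrelated with its diagonal part. The variance of the form is therefore at least $2(\operatorname{Var}Z_1)^2\sum_{i\ne j}a_{ij}^2$.

At least $cL$ squares lie in $[0.10L,0.11L]^2$. A cell contains such a square exactly when its lower corner is, in both coordinates, at most that of the square. For large $L$, a cell thus contains a given one with probability at most $0.05$, and a given two with probability at least $0.017$. For these pairs $a_{ij}\ge0.01k^{-2}$. Hence $\sum_{i\ne j}a_{ij}^2\ge cL^{-2}$, and the variance is bounded below. ∎

## 6. Conclusions

The agreement of all planes with the target curve, observed in [3] for three two-phase samples, can be guaranteed for a broad class of isotropic media with any number of phases. The guarantee covers all scales and all local planar pattern statistics. The running time is within logarithmic factors of the time needed to write down the cube. The worst-plane cost $L^{-1+o(1)}$ has the optimal exponent over short-range targets, and it is smaller than the expected cost of exact sampling by a factor of at least $L^{1-o(1)}$.

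The results have three limitations. First, they are asymptotic. The uniform rate is slow, and the choice (3.1) gives no useful bound at $L=300$, so we claim no numerical improvement on the samples of [3]. Second, the target of Theorem 2 violates (B), and the best exponent for realizable targets remains open. Third, the guarantees concern axis-parallel sections. At scales comparable with $L$, the cost rewards copying the fluctuations of one particular image, and the rounding may create isolated voxels. Connectivity and transport properties require separate control [11].
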